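\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{On ball-like self-affine tiles with collinear digit sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T\subset\R^3$ be a self-affine tile with collinear digit set, and let $x^3+Ax^2+Bx+C$ be the characteristic polynomial of its matrix. Thuswaldner and Zhang proved that $T$ is homeomorphic to a closed ball if $1=A\le B<C$ and $T$ has $14$ neighbors. We give a short proof of this theorem. It interpolates the map that deletes the last digit of a lattice point by maps that are monotone along parallel lines. No classification of intersections of subtiles and no prior information on $\partial T$ is required. The same proof shows that $T$ is a tame ball whenever $1\le A<B$ and $C\ge 2(A+B-1)$.
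\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context of the paper}
This paper deals with the problem of recognizing balls among self-affine tiles in $\R^3$.

Consider a matrix $M\in\Z^{3\times3}$ with all eigenvalues outside the closed unit disk, and a set $\D\subset\Z^3$ of $|\det M|$ \emph{digits}. By Hutchinson~\cite{Hut}, the only nonempty compact solution of $MT=T+\D$ is
\begin{equation}\label{eq:T}
T=T(M,\D)=\Big\{\sum_{k\ge1}M^{-k}d_k\;:\;d_k\in\D\Big\}.
\end{equation}
One speaks of a \emph{self-affine tile} if the interior $T^\circ$ is nonempty. We refer to Lagarias and Wang~\cite{LW} for the general theory.

Planar tiles that are disks were studied by Bandt and Wang~\cite{BW} and by Leung and Lau~\cite{LL}. In dimension three a new difficulty appears: Conner and Thuswaldner~\cite{CT} found a self-affine tile that is bounded by a $2$-sphere and yet is not a ball. They also gave a test that can certify an individual tile as a ball. Families of ball-like tiles with triangular matrices are due to Deng, Liu, and Ngai~\cite{DLN18,DLN22}.

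For the tiles considered here, Thuswaldner and Zhang first showed that $\partial T$ is a sphere~\cite{TZ1}, and then that $T$ is a ball~\cite{TZ2}. The second paper builds on the first. It classifies the intersections of subtiles by a graph with $55$ or $57$ nodes, determines the topology belonging to each node, and adapts the partitioning method of Bing~\cite{Bing51} in an inductive construction. We are not aware of another proof in the literature. Our purpose is to give one that needs none of these steps.

\subsection{Description of the main results}
The digit set is \emph{collinear} if $\D=\{0,v,\dots,(|\det M|-1)v\}$ with $v\in\Z^3\setminus\{0\}$. In this case put $\Lambda=\Z v+\Z Mv+\Z M^2v$. A \emph{neighbor} of $T$ is a vector $\alpha\in\Lambda\setminus\{0\}$ for which $T$ meets $T+\alpha$. By a \emph{tame ball} we mean the image of the closed unit ball under a homeomorphism of $\R^3$.

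\begin{theo}[{{\it cf.}~\cite[Theorem~1.1]{TZ2}}]\label{thm:ball}
Suppose that $T(M,\D)\subset\R^3$ is a self-affine tile, that $\D$ is collinear, and that $M$ has characteristic polynomial $\chi(x)=x^3+Ax^2+Bx+C$. If $1=A\le B<C$ and the number of neighbors is $14$, then $T(M,\D)$ is a tame ball. In particular, it is homeomorphic to a closed $3$-dimensional ball.
\end{theo}

We obtain this as a special case of the following result.

\begin{theo}\label{thm:general}
A self-affine tile $T(M,\D)\subset\R^3$ with collinear digit set is a tame ball as soon as the coefficients of $\chi$ satisfy
\begin{equation}\label{eq:H}
1\le A<B\qquad\text{and}\qquad C\ge 2(A+B-1).
\end{equation}
\end{theo}

\begin{remark}
The case $A\ge2$ was left open in~\cite{TZ2}. Theorem~\ref{thm:general} settles infinitely many tiles for each such $A$, but not all those with $14$ neighbors (these are listed in~\cite[Theorem~1.4]{TZ1}).
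\end{remark}

For a finite set $\ba\subset\Lambda\setminus\{0\}$ let $\B_\ba=T\cap\bigcap_{\alpha\in\ba}(T+\alpha)$. As in~\cite{TZ2}, Theorem~\ref{thm:ball} can be combined with~\cite{TZ1} to get a cell structure on $T$. This corollary is the only place where we use a result of~\cite{TZ1}.

\begin{cor}[{{\it cf.}~\cite[Theorem~1.5]{TZ2}}]\label{cor:CW}
In the situation of Theorem~\ref{thm:ball}, the nonempty sets $\B_\ba$ are the closed cells of a regular CW complex on $T$. The cell $\B_\ba$ has dimension $3-\#\ba$ and boundary $\bigcup_{\beta\notin\ba\cup\{0\}}\B_{\ba\cup\{\beta\}}$. The complex is isomorphic to the complex of faces of a truncated octahedron.
\end{cor}

The idea of the proof is as follows. A one-line polynomial identity shows that $T$ fits into an open cube of side $2$. In other words, up to a translation each tile $T+z$ lies in the open star of $z$ in the cubical grid. The map $\tau$ that deletes the last digit of a lattice point sends the vertices of a cube into those of a prism, and the vertices of a prism into those of a tetrahedron. It has natural interpolations that are monotone along lines and, hence, are limits of homeomorphisms. Composing them, we match the tiles with the open stars of a triangulation of $\R^3$ as accurately as we like. Since simplices are convex, both sides of $\partial T$ turn out to be simply connected, locally and globally.

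Two classical recognition theorems then finish the proof: the Kline sphere characterization and Bing's $1$-ULC criterion, both stated in Section~\ref{sec:crit}. Apart from textbook topology, they are the only results we quote for Theorems~\ref{thm:ball} and~\ref{thm:general}. Two ideas come from Conner and Thuswaldner~\cite{CT}: comparing a tile with a polyhedral model by iterating an equivariant map, and testing its tameness by local simple connectivity. What we add is the explicit passage from cubes to tetrahedra, which treats all parameters at once.

\subsection{Outline of the paper}
Section~\ref{sec:2} fixes coordinates and encloses $T$ in a cube. Section~\ref{sec:3} constructs the maps that compare the tiling with a triangulation. The topological conclusions are drawn in Section~\ref{sec:4}.

\section{Self-affine tiles and their lattice translates}\label{sec:2}

Let $T=T(M,\D)$ be a self-affine tile with collinear digit set and $1\le A\le B<C$. We choose coordinates in Section~\ref{sec:normal} and translate the hypothesis on the neighbors into \eqref{eq:H} in Section~\ref{sec:14}. Section~\ref{sec:cube} contains the only estimate on $T$ that we need.

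\subsection{A normal form}\label{sec:normal}
The span of $v,Mv,M^2v$ is invariant under $M^{-1}$, so it contains $T$ and equals $\R^3$. Therefore
\[
e_1=v,\qquad e_2=Mv+Av,\qquad e_3=M^2v+AMv+Bv
\]
is a basis of $\R^3$ and of $\Lambda$. We use it as the standard basis, so that $\Lambda=\Z^3$. From $Me_1=e_2-Ae_1$, $Me_2=e_3-Be_1$, and $Me_3=-Ce_1$ we get
\begin{equation}\label{eq:Minv}
M^{-1}x=\big(x_2,\,x_3,\,-L(x)/C\big),\qquad\text{where }L(x)=x_1+Ax_2+Bx_3.
\end{equation}
Define $\tau:\Z^3\to\Z^3$ by
\begin{equation}\label{eq:tau}
\tau(z)=\big(z_2,\,z_3,\,-\lfloor L(z)/C\rfloor\big)\in M^{-1}z+[0,1)\,e_3 .
\end{equation}
(This is Brunotte's basis, and $\tau$ is a shift radix system; see~\cite{ABBPT}.) We have $z-M\tau(z)=(L(z)\bmod C)\,e_1$ and $\tau(z+Mw)=\tau(z)+w$ for $z,w\in\Z^3$. Thus $\tau^{-1}(w)=Mw+\D$, and the set equation gives
\begin{equation}\label{eq:sub}
M^k(T+w)=\bigcup_{z\,:\,\tau^k(z)=w}(T+z)\qquad(w\in\Z^3,\ k\ge0).
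\end{equation}
Since $0\in T$, the closed set $T+\Z^3$ contains the dense set $\bigcup_kM^{-k}\Z^3$, so it is all of $\R^3$. Hence
\[
\sigma(x)=\{z\in\Z^3\;:\;x\in T+z\}
\]
is nonempty for each $x\in\R^3$, and \eqref{eq:sub} reads
\begin{equation}\label{eq:sigma}
\sigma(x)=\tau^k\big(\sigma(M^kx)\big).
\end{equation}
To each $V\subset\Z^3$ we attach the open set
\[
W(V)=\{x\in\R^3\;:\;\sigma(x)\subset V\}=\R^3\setminus\bigcup_{w\in\Z^3\setminus V}(T+w).
\]

\subsection{Tiles with $14$ neighbors}\label{sec:14}
The next lemma is an easy part of~\cite[Theorem~1.4]{TZ1}. As there, we prove it by exhibiting cycles of neighbors.

\begin{lem}\label{lem:14}
If $A=1$ and $T$ has $14$ neighbors, then $B\ge2$ and $C\ge2B$, that is, \eqref{eq:H} holds.
\end{lem}

\begin{proof}
Let $(y_n)_{n\in\Z}$ be a periodic sequence of integers with
\begin{equation}\label{eq:adm}
|y_n+y_{n+1}+By_{n+2}+Cy_{n+3}|<C\qquad(n\in\Z).
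\end{equation}
The vectors $\alpha_n=(y_n,y_{n+1},y_{n+2})$ are bounded and satisfy $\alpha_{n}\in M^{-1}(\alpha_{n-1}+\D-\D)$. Iterating this and using \eqref{eq:T} we find $\alpha_n\in T-T$. So $\pm\alpha_n$ are neighbors unless $\alpha_n=0$.

The sequences with periods $(1,-1,0,0)$, $(1,0,-1,0)$, and $(1,-1)$ satisfy \eqref{eq:adm}. They already give $8+4+2=14$ neighbors. If $B=1$, the period $(1,1,-1,-1)$ gives the further neighbor $(1,1,-1)$. If $C<2B$, the period $(2,-2)$ gives the further neighbor $(2,-2,2)$.
\end{proof}

\emph{For the rest of the paper we assume \eqref{eq:H}.} It implies $B\ge2$, $C\ge2B>2A$, and $C\ge A+B+1$.

\subsection{A cube containing the tile}\label{sec:cube}
We multiply $\chi$ by a polynomial to make its constant term dominant, a device familiar from Kirat and Lau~\cite{KL}.

\begin{lem}\label{lem:cube}
Let $c=\frac{C-1}2\sum_{k\ge1}M^{-k}e_1$. Then $T\subset c+(-1,1)^3$.
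\end{lem}

\begin{proof}
Write $-1/\chi(t)=\sum_{k\ge1}u_kt^{k-1}$ and $u_{-1}=u_0=0$. Then $u_1=-1/C$ and $Cu_{k+1}+Bu_k+Au_{k-1}+u_{k-2}=0$ for $k\ge1$. By \eqref{eq:Minv} this means that $M^{-k}e_1=(u_{k-2},u_{k-1},u_k)$ for $k\ge1$. Now
\[
(C-2t)\chi(t)=C^2+\rho(t),\qquad \rho(t)=(B-2)Ct+(AC-2B)t^2+(C-2A)t^3-2t^4 .
\]
The first three coefficients of $\rho$ are nonnegative, so the absolute values of all four add up to $(A+B-1)(C-2)\le C(C-2)/2$. Expanding $1/\chi=(C-2t)/(C^2+\rho)$ as a geometric series yields
\[
\sum_{k\ge1}|u_k|\le\frac{C+2}{C^2-C(C-2)/2}=\frac2C .
\]
By \eqref{eq:T}, a point of $T-c$ has the form $\sum_k\delta_kM^{-k}e_1$ with $|\delta_k|\le\frac{C-1}2$. Its coordinates thus have modulus at most $\frac{C-1}{C}$.
\end{proof}

\begin{lem}\label{lem:int}
We have $c+z\in W(\{z\})$ for all $z\in\Z^3$, and $T^\circ=W(\{0\})$.
\end{lem}

\begin{proof}
The first assertion is immediate from Lemma~\ref{lem:cube}. By \eqref{eq:sigma}, the open subset $W(\{0\})$ of $T$ therefore contains all points $M^{-k}(c+z)$ with $\tau^k(z)=0$, and by \eqref{eq:sub} these are dense in $T$. By translation, $W(\{w\})$ is dense in $T+w$. For $w\ne0$ it misses $T$, so $T+w$ misses $T^\circ$.
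\end{proof}

\section{Cubes, prisms, and tetrahedra}\label{sec:3}

In Section~\ref{sec:norms} we show that $\tau$ leads from the cubical grid to a triangulation in two steps. We extend these steps to $\R^3$ in Section~\ref{sec:interp} and compose the extensions in Section~\ref{sec:Phi}.

\subsection{Three norms}\label{sec:norms}
Let
\begin{align*}
N_1(x)&=\max\{|x_1|,\,|x_2|,\,|x_3|\},\\
N_2(x)&=\max\{N_1(x),\,|x_2+x_3|\},\\
N_3(x)&=\max\{N_2(x),\,|x_1+x_2|,\,|x_1+x_2+x_3|\},
\end{align*}
and put $N_4=N_3$ for convenience. These norms take integer values on $\Z^3$. Hence any two elements of
\[
\sigma_r(x)=\{z\in\Z^3\;:\;N_r(x-z)<1\}
\]
have $N_r$-distance at most $1$. A nonempty subset of $\Z^3$ of $N_3$-diameter at most $1$ will be called a \emph{clique}.

The following picture may help, although we do not rely on it. The planes on which one of the linear forms in $N_r$ is an integer cut $\R^3$ into cubes for $r=1$, into triangular prisms for $r=2$, and into the tetrahedra of Freudenthal's triangulation~\cite{Fr} for $r=3$. The set $\sigma_r(x)$ consists of the vertices of the smallest cell containing $x$.

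\begin{lem}\label{lem:norm}
Let $r\in\{1,2,3\}$ and $z,z'\in\Z^3$. If $N_r(z-z')\le1$, then $N_{r+1}(\tau(z)-\tau(z'))\le1$.
\end{lem}

\begin{proof}
Put $x=z-z'$ and $y=M^{-1}x$. By \eqref{eq:Minv} we have $y_1=x_2$, $y_2=x_3$, and
\begin{align*}
C|y_3|&=|x_1+Ax_2+Bx_3|\le1+A+B\le C,\\
C|y_2+y_3|&=|x_1+Ax_2-(C-B)x_3|\le1+A+C-B\le C.
\end{align*}
If $r\ge2$, then also $|y_1+y_2|=|x_2+x_3|\le1$ and
\[
C|y_1+y_2+y_3|=|x_1-(B-A)x_2-(C-B)(x_2+x_3)|\le1+C-A\le C .
\]
Thus $N_{r+1}(y)\le1$. By \eqref{eq:tau}, $\tau(z)-\tau(z')=y+se_3$ with $|s|<1$. The $N_{r+1}$-norm of this vector is an integer less than $2$.
\end{proof}

\subsection{Interpolation of $\tau$}\label{sec:interp}
We interpolate by random rounding. For $r=1$ this gives multilinear interpolation, and for $r=3$ it is the threshold formula for the Lov\'asz extension~\cite{Lo}. Let $\theta_1,\theta_2,\theta_3$ be independent and uniformly distributed in $[0,1)$. For $x\in\R^3$ define a random point $Z=Z^{r}(x)\in\Z^3$ by $Z_3=\lfloor x_3+\theta_3\rfloor$ and
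\begin{align*}
r&=1: & Z_2&=\lfloor x_2+\theta_2\rfloor, & Z_1&=\lfloor x_1+\theta_1\rfloor,\\
r&=2: & Z_2+Z_3&=\lfloor x_2+x_3+\theta_3\rfloor, & Z_1&=\lfloor x_1+\theta_1\rfloor,\\
r&=3: & Z_2+Z_3&=\lfloor x_2+x_3+\theta_3\rfloor, & Z_1+Z_2+Z_3&=\lfloor x_1+x_2+x_3+\theta_3\rfloor .
\end{align*}
For real $s_1,\dots,s_m$, the numbers $s_1+\theta_i,\dots,s_m+\theta_i$ all lie in $[0,1)$ with probability $(1-\diam\{0,s_1,\dots,s_m\})_+$, where $a_+=\max\{a,0\}$. Hence $Z^r(x)=z$ holds with probability $p_r(x-z)$, where
\begin{align*}
p_1(x)&=(1-|x_1|)_+\,(1-|x_2|)_+\,(1-|x_3|)_+,\\
p_2(x)&=(1-|x_1|)_+\,(1-\max\{|x_2|,|x_3|,|x_2+x_3|\})_+,\\
p_3(x)&=(1-N_3(x))_+ .
\end{align*}
In each case $p_r$ is continuous, and $p_r(x-z)>0$ if and only if $z\in\sigma_r(x)$. Since $\lfloor s+\theta_i\rfloor$ has expectation $s$, we have
\begin{equation}\label{eq:bary}
\sum_{z\in\Z^3}p_r(x-z)=1\qquad\text{and}\qquad\sum_{z\in\Z^3}p_r(x-z)\,z=x .
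\end{equation}

\begin{lem}\label{lem:conv}
Let $V$ be a clique. Then $x$ lies in the convex hull $\conv V$ if and only if $\sigma_3(x)\subset V$.
\end{lem}

\begin{proof}
If $\sigma_3(x)\subset V$, use \eqref{eq:bary}. Conversely, let $x=\sum_{z\in V}t_zz$ be a convex combination. For $z\in V$ we have $N_3(x-z)\le1-t_z$, so $p_3(x-z)\ge t_z$. Thus $V$ carries the whole mass of the first sum in \eqref{eq:bary}.
\end{proof}

For $r\in\{1,2,3\}$ let $G_r(x)$ be the expectation of $\tau(Z^r(x))$, that is,
\[
G_r(x)=\sum_{z\in\Z^3}p_r(x-z)\,\tau(z).
\]
In this paper a \emph{near-homeomorphism} is a uniformly continuous map $\R^3\to\R^3$ that is a uniform limit of homeomorphisms of $\R^3$. By uniform continuity, a composition of near-homeomorphisms is again one.

\begin{lem}\label{lem:G}
The following assertions hold for $r\in\{1,2,3\}$.
\begin{itemize}
\item[(1)] $G_r$ is a near-homeomorphism and $G_r-M^{-1}$ is bounded.
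\item[(2)] $\tau(\sigma_r(x))\subset\sigma_{r+1}(G_r(x))$ for all $x\in\R^3$.
\item[(3)] $\tau(\sigma_3(x))=\sigma_3(G_3(x))$ for all $x\in\R^3$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Since $\tau(z+Mw)=\tau(z)+w$, the continuous map $G_r-M^{-1}$ is $M\Z^3$-periodic. So it is bounded and uniformly continuous. By \eqref{eq:tau} and \eqref{eq:bary} we have $G_r(x)=(x_2,x_3,g(x))$, where $g(x)$ is the expectation of $-\lfloor L(Z)/C\rfloor$. If $x_1$ increases while $x_2$, $x_3$, and the $\theta_i$ are fixed, then $Z_2,Z_3$ do not change and $Z_1$ does not decrease. Thus $g$ is nonincreasing in $x_1$.

For $0<\varepsilon<1$ the map $(1-\varepsilon)G_r+\varepsilon M^{-1}$ therefore has the form $(x_2,x_3,g_\varepsilon(x))$, where $x_1\mapsto g_\varepsilon(x)$ is a strictly decreasing bijection of $\R$. It is a continuous bijection of $\R^3$ and, hence, a homeomorphism. As $\varepsilon\to0$ it tends to $G_r$ uniformly.

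(2) Let $z\in\sigma_r(x)$. Lemma~\ref{lem:norm} gives $N_{r+1}(\tau(z')-\tau(z))\le1$ for all $z'\in\sigma_r(x)$, so
\[
N_{r+1}(G_r(x)-\tau(z))\le\sum_{z'\ne z}p_r(x-z')=1-p_r(x-z)<1 .
\]

(3) One inclusion is (2). For the other, $\tau(\sigma_3(x))$ is a clique by Lemma~\ref{lem:norm}, and its convex hull contains $G_3(x)$. Now apply Lemma~\ref{lem:conv}.
\end{proof}

\subsection{Maps that compare the tiling with the triangulation}\label{sec:Phi}
The following result is the core of the proof. Distances are Euclidean.

\begin{prop}\label{prop:Phi}
For each $\eta>0$ there is a near-homeomorphism $\Phi$ such that $\Phi-\mathrm{id}$ is bounded and
\begin{equation}\label{eq:Phi}
\sigma(x)\subset\sigma_3(\Phi(x))\subset\{w\in\Z^3\;:\;\dist(x,T+w)<\eta\}\qquad(x\in\R^3).
\end{equation}
In particular, each $\sigma(x)$ is a clique.
\end{prop}

\begin{proof}
Put $\psi(x)=G_2(G_1(M^2x-c))$ and $\Phi=G_3^{\,k}\circ\psi\circ M^k$, with $k$ to be chosen. By Lemma~\ref{lem:G}~(1), both maps are near-homeomorphisms at bounded distance from the identity.

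Lemma~\ref{lem:cube} says that $\sigma(y)\subset\sigma_1(y-c)$ for all $y$. Together with \eqref{eq:sigma} and two applications of Lemma~\ref{lem:G}~(2) this gives
\[
\sigma(x)=\tau^2\big(\sigma(M^2x)\big)\subset\tau^2\big(\sigma_1(M^2x-c)\big)\subset\sigma_3(\psi(x)).
\]
The first inclusion in \eqref{eq:Phi} follows because, by Lemma~\ref{lem:G}~(3),
\[
\sigma_3(\Phi(x))=\tau^k\big(\sigma_3(\psi(M^kx))\big)\supset\tau^k\big(\sigma(M^kx)\big)=\sigma(x).
\]

For the second one let $w\in\sigma_3(\Phi(x))$ and write $w=\tau^k(z)$ with $z\in\sigma_3(\psi(M^kx))$. As $\psi-\mathrm{id}$ is bounded, $|z-M^kx|\le R$ for a constant $R$ independent of $x$ and $k$. Moreover, $M^{-k}z\in T+w$ by \eqref{eq:sub}. Thus $\dist(x,T+w)\le R\,\|M^{-k}\|$, which is less than $\eta$ if $k$ is large.
\end{proof}

\section{Proofs of the main results}\label{sec:4}

Section~\ref{sec:crit} states a criterion for tame balls that does not involve tiles. We verify it in Sections~\ref{sec:sc} and~\ref{sec:proof}, and prove Corollary~\ref{cor:CW} in Section~\ref{sec:CW}. Simply connected sets are understood to be nonempty and path connected.

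\subsection{A criterion for tame balls}\label{sec:crit}
We use the following two theorems of Bing.

\begin{prop}[{Kline sphere characterization, see~\cite{Bing46}}]\label{prop:kline}
Let $\Sigma$ be a compact, connected, locally connected metric space with more than one point. If $\Sigma$ is separated by each of its simple closed curves but by no pair of its points, then $\Sigma$ is a $2$-sphere.
\end{prop}

\begin{prop}[{$1$-ULC criterion, see~\cite{Bing61}}]\label{prop:ulc}
Let $\Sigma\subset\R^3$ be a topological $2$-sphere. Suppose that for each $\varepsilon>0$ there is $\delta>0$ such that each loop in $\R^3\setminus\Sigma$ of diameter less than $\delta$ contracts in a subset of $\R^3\setminus\Sigma$ of diameter less than $\varepsilon$. Then a homeomorphism of $\R^3$ carries $\Sigma$ onto the unit sphere.
\end{prop}

They combine to the next lemma. The fact that the boundary is a sphere is an instance of Wilder's converse of the Jordan--Brouwer theorem~\cite{Wi}; we include the short argument.

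\begin{lem}\label{lem:crit}
Let $X\subset\R^3$ be compact, and suppose that $D_1=X^\circ$ and $D_2=\R^3\setminus X$ are simply connected. Suppose also that each point of $\partial X$ has arbitrarily small open neighborhoods $U$ such that $U$, $U\cap D_1$, and $U\cap D_2$ are simply connected. Then $X$ is a tame ball.
\end{lem}

\begin{proof}
Call these neighborhoods \emph{good} and put $\Sigma=\partial X$. Note that $\overline{D_i}=D_i\cup\Sigma$ for $i\in\{1,2\}$.

Let $U$ be any open set for which $U\cap D_1$ and $U\cap D_2$ are simply connected. Then $U_i=U\cap\overline{D_i}$ is connected. A continuous map $f:U_i\to\R/\Z$ has a real lift on the dense subset $U\cap D_i$. This lift extends continuously to $U_i$. Indeed, if $U'\subset U$ is a small good neighborhood of a point of $U\cap\Sigma$, then $f$ also lifts on $U'\cap U_i$, and the two lifts differ by a constant on the connected set $U'\cap D_i$. So every such $f$ is null-homotopic, which means that the integral \v{C}ech cohomology group $\check H^1(U_i)$ vanishes. The Mayer--Vietoris sequence of the closed cover $U=U_1\cup U_2$ thus contains
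\[
\Z^2\longrightarrow\check H^0(U\cap\Sigma)\longrightarrow\check H^1(U)\longrightarrow0,
\]
and the image of $\Z^2$ consists of the constant functions. Hence $U\cap\Sigma$ is connected if and only if $\check H^1(U)=0$.

Applied to good neighborhoods, this shows that $\Sigma$ is locally connected. Now take $U=\R^3\setminus F$ with $F\subset\Sigma$ closed. By Alexander duality, $\Sigma\setminus F$ is connected if $F$ is finite or empty, and disconnected if $F$ is a simple closed curve. Moreover, $\Sigma$ is infinite since it separates $\R^3$. So $\Sigma$ is a $2$-sphere by Proposition~\ref{prop:kline}.

Given $\varepsilon>0$, cover $\R^3$ by all good neighborhoods and all open round balls disjoint from $\Sigma$ that have diameter less than $\varepsilon$. As $\Sigma$ is compact, this cover has a Lebesgue number $\delta>0$. A loop in $\R^3\setminus\Sigma$ of diameter less than $\delta$ lies in one of the round balls or in one of the sets $U\cap D_i$, and it contracts there. Proposition~\ref{prop:ulc} gives a homeomorphism of $\R^3$ taking $\Sigma$ to the unit sphere and, hence, $X$ to the unit ball.
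\end{proof}

\subsection{Simply connected unions of tiles}\label{sec:sc}

\begin{prop}\label{prop:sc}
The following sets are simply connected:
\begin{itemize}
\item[(1)] $W(V)$, for each clique $V$;
\item[(2)] $\R^3\setminus T$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Phi$ be as in Proposition~\ref{prop:Phi}. We start with an observation.
\begin{itemize}
\item[$(*)$] Let $Y\neq\emptyset$ be compact and convex and let $F$ be closed. If $\Phi(E)\subset Y$ and $\Phi(F)\cap Y=\emptyset$, then some tame ball contains $E$ and misses $F$.
\end{itemize}
Indeed, $\Phi$ is proper, so $\Phi(F)$ is closed and $\dist(\Phi(F),Y)>2\delta$ for some $\delta>0$. Let $h$ be a homeomorphism of $\R^3$ within distance $\delta$ of $\Phi$. The closed $\delta$-neighborhood of $Y$ is a convex body, and its preimage under $h$ is the required ball.

(1) The set $W(V)$ is nonempty by Lemma~\ref{lem:int}. Let $E\subset W(V)$ be nonempty and compact, put $F=\R^3\setminus W(V)$, and choose $\Phi$ for $\eta=\dist(E,F)$. By \eqref{eq:Phi}, the inclusion $\sigma_3(\Phi(x))\subset V$ holds for all $x\in E$ and for no $x\in F$. By Lemma~\ref{lem:conv} we may apply $(*)$ with $Y=\conv V$. Thus $E$ lies in a ball inside $W(V)$. Taking for $E$ a pair of points or the image of a loop proves (1).

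(2) Let $F\subset\R^3\setminus T$ be nonempty and compact, and choose $\Phi$ for $\eta=\dist(F,T)$. By \eqref{eq:Phi}, the convex set $\{y:0\in\sigma_3(y)\}=\{y:N_3(y)<1\}$ contains $\Phi(T)$ and misses $\Phi(F)$. So $(*)$ with $Y=\conv\Phi(T)$ gives a tame ball that contains $T$ and misses $F$. Its complement is a simply connected subset of $\R^3\setminus T$ containing $F$. We conclude as in (1).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:ball} and~\ref{thm:general}}\label{sec:proof}
By Lemma~\ref{lem:14} it is enough to prove Theorem~\ref{thm:general}. We check the conditions of Lemma~\ref{lem:crit} for $X=T$. The sets $T^\circ=W(\{0\})$ and $\R^3\setminus T$ are simply connected by Lemma~\ref{lem:int} and Proposition~\ref{prop:sc}.

Let $x\in\partial T$ and $k\ge0$. By Proposition~\ref{prop:Phi}, $V=\sigma(M^kx)$ is a clique. Split it into
\[
V'=\{z\in V\;:\;\tau^k(z)=0\}\qquad\text{and}\qquad V''=V\setminus V'.
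\]
Since $x\in T\setminus W(\{0\})$, the set $\tau^k(V)=\sigma(x)$ contains $0$ and some other element. So $V'$ and $V''$ are nonempty and, hence, cliques. The set $U=M^{-k}W(V)$ is an open neighborhood of $x$. It is covered by the sets $M^{-k}(T+z)$, $z\in V$, each of which contains $x$. Thus $\diam U\le2\diam(M^{-k}T)$, which tends to $0$ as $k\to\infty$. Finally, \eqref{eq:sigma} gives
\[
U\cap T^\circ=M^{-k}W(V')\qquad\text{and}\qquad U\setminus T=M^{-k}W(V'').
\]
By Proposition~\ref{prop:sc}, the sets $U$, $U\cap T^\circ$, and $U\setminus T$ are simply connected. Lemma~\ref{lem:crit} now shows that $T$ is a tame ball. \qed

\subsection{Proof of Corollary~\ref{cor:CW}}\label{sec:CW}
According to~\cite[Theorem~1.1]{TZ1}, the nonempty sets $\B_\ba$ with $\#\ba=1,2,3$ are $14$ disks, $36$ arcs, and $24$ points, respectively, and there are none with $\#\ba\ge4$. By Theorem~\ref{thm:ball}, $\B_\emptyset=T$ is a $3$-ball.

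The formula for the boundary holds for $\ba=\emptyset$ by Lemma~\ref{lem:int}. If it holds for $\ba$, then the boundary sphere of $\B_\ba$ is covered by finitely many balls $\B_{\ba\cup\{\beta\}}$ of its own dimension, any two of which meet in a set of smaller dimension. By invariance of domain, the boundary of each of these balls is exactly the set where it meets the others. So the formula holds for all $\ba$. The open cells are therefore the sets $\{x:\sigma(x)=\ba\cup\{0\}\}$. They partition $T$, and we obtain a regular CW complex.

If $\B_\ba\ne\emptyset$, then $\ba\cup\{0\}$ is a clique by Proposition~\ref{prop:Phi}. Identify $z\in\Z^3$ with $(z_1+z_2+z_3,\,z_2+z_3,\,z_3,\,0)$ modulo $(1,1,1,1)$. Then $N_3(z)$ is the largest entry minus the smallest. So the vectors of norm $1$ are the indicator vectors of the nonempty proper subsets of $\{1,2,3,4\}$, and $\ba\cup\{0\}$ is a clique if and only if $\ba$ is a chain of such subsets. These chains, ordered by reverse inclusion, form the face poset of the $3$-dimensional permutohedron, which is the truncated octahedron. There are $14$, $36$, and $24$ chains with one, two, and three elements, so each of them occurs. Regular CW complexes with isomorphic face posets are isomorphic, and the corollary follows. \qed

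\end{document}
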